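\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ud}{\overline{\delta}}

\begin{document}

\title[Simplices in Hyperbolic Space]{Large Simplices in Dense Subsets of Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a measurable subset of $\Hy^n$, $n\geq 2$, of positive upper density contains the $n+1$ vertices of a regular simplex of every sufficiently large side length. In the hyperbolic plane we determine the triangle shapes that occur at all large scales in every such set: they are exactly the isosceles ones. The main analytic step is the weak-$*$ continuity of the form that counts congruent copies of an acute simplex.
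\end{abstract}

\maketitle

\section{Introduction}

A measurable subset of $\R^2$ of positive upper density realizes every sufficiently large distance. This was conjectured by Sz\'ekely and proved by Furstenberg, Katznelson, and Weiss \cite{FKW}. Bourgain \cite{Bourgain} showed that a set of positive upper density in $\R^n$ contains a congruent copy of every large dilate of a nondegenerate simplex with at most $n$ vertices. For arbitrary finite configurations Ziegler \cite{Ziegler} found such copies in any neighborhood of the set, extending a result of \cite{FKW} on planar triangles. Recently Magyar and Sun \cite{MS} obtained exact copies of any spherical configuration when the ambient dimension is large enough.

Less is known in other geometries. Castro-Silva \cite[Question (Q3)]{CS} asked whether there are results analogous to Bourgain's in non-Euclidean spaces, and proved one on the sphere. Bj\"orklund, Fish, and Parkinson \cite{BFP} treated homogeneous trees and certain affine buildings by combinatorial methods. They pointed out that the argument of \cite{FKW} does not apply there, because the isometry group is not amenable and the dynamical system attached to a dense set may have no invariant probability measure. The same obstacle is present in hyperbolic space. In that setting Bj\"orklund, Einsiedler, and Gorodnik \cite{BEG} found approximate configurations in lattices of the isometry group, and DeCorte and Golubev \cite{DG} showed that a measurable coloring of $\Hy^2$ avoiding a large distance needs at least six colors. We do not know of an earlier theorem that gives exact configurations at all large scales in dense subsets of $\Hy^n$.

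In this paper we prove such a theorem in the critical case of $n+1$ vertices in dimension $n$. Let $\sigma_{o,r}$ be the uniform probability measure on the sphere of radius $r$ about $o\in\Hy^n$. The \emph{upper density} of a measurable set $A\subseteq\Hy^n$ is
\[
\ud(A)=\limsup_{R\to\infty}\ \sup_{o\in\Hy^n}\ \frac1R\int_0^R\sigma_{o,r}(A)\,dr .
\]
In $\R^n$ this formula gives the upper Banach density. For $t_0,\dots,t_n>0$ let $\Delta(t_0,\dots,t_n)$ be the configuration $a_0,\dots,a_n$ with
\[
d(a_j,a_k)=t_j+t_k\qquad (j\neq k).
\]
We call the $t_j$ its \emph{legs}. This simplex exists in $\Hy^n$ once all legs are large, and every nondegenerate triangle has this form. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$ and let $A\subseteq\Hy^n$ be measurable with $\ud(A)>0$. There is $T=T(A)$ such that $A$ contains a congruent copy of $\Delta(s,t,\dots,t)$ for all $s,t\geq T$. In particular, $A$ contains the vertices of a regular $n$-simplex of every side length at least $2T$.
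\end{theorem}

The equality of $n$ of the legs is necessary.

\begin{theorem}\label{neg}
Suppose that no $n$ of the positive numbers $\tau_0,\dots,\tau_n$ are equal. Then there are a partition of $\Hy^n$ into finitely many measurable sets of positive upper density, and arbitrarily large $t$, such that none of the sets contains a copy of $\Delta(t\tau_0,\dots,t\tau_n)$.
\end{theorem}

Together these results settle the problem for nondegenerate triangles in the hyperbolic plane.

\begin{corollary}
Let $a,b,c>0$ satisfy the strict triangle inequalities. Every measurable subset of $\Hy^2$ of positive upper density contains triangles with sides $ta,tb,tc$ for all sufficiently large $t$ if and only if two of $a,b,c$ are equal.
\end{corollary}

\begin{remark}
Since $\ud$ is subadditive, Theorem \ref{main} applies to some class of any finite measurable coloring of $\Hy^n$. It also applies to any set that fills a fixed proportion of the volume of all large balls about a point. Filling a fixed proportion of a sequence of large balls is not enough, as we show in Section \ref{sec:ex}. Our proof gives no effective bound for $T$.
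\end{remark}

We also prove a continuity theorem that may be of independent interest. Let $G$ be the group of orientation-preserving isometries and $dg$ its Haar measure. Given a simplex $a_0,\dots,a_n$ and $\chi\in C_c(G)$, put
\[
\Lambda(f_0,\dots,f_n)=\int_G\chi(g)\prod_{j=0}^n f_j(ga_j)\,dg .
\]
We call a nondegenerate simplex \emph{acute} if all its dihedral angles are acute.

\begin{theorem}\label{weak}
For an acute $n$-simplex in $\Hy^n$, $n\geq2$, or an acute triangle in $S^2$, the form $\Lambda$ is jointly weak-$*$ continuous on bounded subsets of $L^\infty$.
\end{theorem}

\begin{remark}
The corresponding statement in $\R^2$ is false. There one can find nonzero $\xi_0,\xi_1,\xi_2$ with $\sum\xi_j\cdot ga_j=0$ for every rigid motion $g$, and the functions $e^{i\lambda\xi_j\cdot x}$ give a counterexample.
\end{remark}

\subsection*{Contributions of this paper}
Weak-$*$ continuity of configuration counts appears in \cite{CS} for configurations small enough that one vertex can be moved while the others stay fixed. This is impossible for $n+1$ vertices in dimension $n$, and Theorem \ref{weak} needs a trilinear argument. Its new ingredients are an estimate for box norms averaged over rotations and a rigidity theorem for measurable infinitesimal motions that preserve a positive measure set of equal distances. For Theorem \ref{main} we avoid the nonamenability of $G$ by using a measure that is invariant only under the translations and dilations of the upper half-space. Recurrence for the dilations is what singles out the simplices with $n$ equal legs.

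\subsection*{Overview of the argument}
As in Bourgain \cite{Bourgain} and Palsson and Sovine \cite{PS}, we write averages over copies of a simplex as Haar integrals and slice them along stabilizers of vertices. This reduces Theorem \ref{weak} to triangles. We then follow the general scheme of Christ \cite{Christ} and Christ, Durcik, and Roos \cite{CDR}: localize to an intermediate scale, expand in local Fourier series, and study the relation that the local frequencies must satisfy. Weak continuity of trilinear expressions in the absence of resonances goes back to Joly, M\'etivier, and Rauch \cite{JMR}, who treated functions of one variable. In our case a limit of the local frequencies gives an exact resonance on a set of positive measure, and Section \ref{sec:flex} rules this out. Theorem \ref{weak} lets us replace $A$ by a stationary random function in Section \ref{sec:corr}. The rest of the proof, in Section \ref{sec:erg}, is ergodic theory in the spirit of \cite{FKW}.

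\section{Describing the Simplices}\label{sec:desc}

We realize $\Hy^n$ as the upper sheet of $\{\ip aa=-1\}$ in $\R^{n,1}$, so that $\cosh d(a,b)=-\ip ab$. For the simplex $\Delta(t_0,\dots,t_n)$ set
\[
\ep_j=\sqrt2\,e^{-t_j},\qquad v_j=\ep_ja_j .
\]
Then $\ip{v_j}{v_j}=-\ep_j^2$, and $\ip{v_j}{v_k}=-1-e^{-2t_j-2t_k}$ for $j\ne k$. As $\min t_j\to\infty$, this Gram matrix tends to $(\delta_{jk}-1)$, which has signature $(n,1)$ and inverse $(\delta_{jk}-\frac1n)$. So the simplex exists for large legs, and we can position it so that each $v_j$ converges to a future null vector $v_j^\infty$.

The dual basis $v_j^*$ consists of inward normals to the facets, and $\ip{v_j^*}{v_k^*}\to\delta_{jk}-\frac1n$. The cosines of the dihedral angles therefore tend to $\frac1{n-1}$, and \emph{the simplex is acute when all legs are large}. Also, if $b\in\R^{n,1}$ and $p_j=-\ip{v_j}b$, then
\begin{equation}\label{gram}
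\ip bb=\sum_jp_j^2-\frac1n\Big(\sum_jp_j\Big)^2+o(|p|^2).
\end{equation}

Fix a future null vector $q$. There is a linear map $v\mapsto\bar v\in\R^{n-1}$ such that the functions
\[
x(v)=\frac{\bar v}{-\ip vq},\qquad y(v)=\frac1{-\ip vq}
\]
identify $\Hy^n$ with the upper half-space. On null lines other than $\R q$, the map $x$ is stereographic projection of the sphere at infinity. With $x_j(g)=x(gv_j)$ and $y_j(g)=y(gv_j)$ we have
\begin{equation}\label{coords}
ga_j=\big(x_j(g),\,\ep_jy_j(g)\big).
\end{equation}
Let $G^*$ be the open set of $g$ for which no $gv_j^\infty$ lies in $\R q$. On compact subsets of $G^*$, the functions $x_j,y_j$ converge with all derivatives to analytic functions $x_j^\infty,y_j^\infty$.

\section{Rigidity of Measurable Flexes}\label{sec:flex}

In this section $X\subseteq\R^3$ is $S^2$ or $\Hy^2$, with its quadratic form and isometry group $G$. The Lie algebra $\g$ consists of the matrices that are antisymmetric for the form. We write $J$ for rotation by $\pi/2$ in the tangent planes of $X$.

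We call a map \emph{approximately differentiable} on $B$ if, up to a null set, $B$ is a countable union of measurable sets on each of which the map agrees with a $C^1$ map. Its derivative is then defined almost everywhere on $B$ and obeys the product and chain rules. Iterated derivatives of this kind need not commute, and we will not assume that they do.

Fix $\rho>0$, with $\rho<\pi/2$ if $X=S^2$. The pairs $(x,y)$ at distance $\rho$ form a copy of $G$. Let $E$ be a measurable set of such pairs. A \emph{flex} on $E$ is a pair $(V,W)$ of measurable tangent vector fields such that
\begin{equation}\label{flex}
\ip{V(x)}y+\ip{W(y)}x=0\qquad\text{for }(x,y)\in E .
\end{equation}
Let $E_0$ be the set of $x$ for which $\{y:(x,y)\in E\}$ has positive length. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{diff}
If $(V,W)$ is a flex on $E$, then $V$ is approximately differentiable on $E_0$.
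\end{lemma}

We record the first-order jet of $V$ in the $3\times3$ matrix $M=M(x)$ defined by $Mx=V(x)$ and $Mu=D_uV(x)$ for $u\in T_xX$.

\begin{proposition}\label{killing}
If $(V,W)$ is a flex on $E$, then $M$ is approximately differentiable on $E_0$, and almost everywhere on $E_0$ we have $M\in\g$ and $DM=0$.
\end{proposition}

\begin{proof}
Let $S=\frac12(M+M^*)$. Differentiating $\ip{V(x)}x=0$ shows that $Sx=0$. For $Z\in\g$ define the tangent field $V_Z(x)=M(x)Zx-ZV(x)$. Lemma \ref{diff} applies equally to $W$, so we can define $W_Z$ in the same way. A $C^1$ function has zero derivative almost everywhere on its zero set. Hence we may differentiate \eqref{flex} along $(e^{tZ}x,e^{tZ}y)$, and we find that $(V_Z,W_Z)$ is a flex on almost all of $E$. By Lemma \ref{diff}, $V_Z$ is approximately differentiable on $E_0$. The vectors $Zx$ span $T_xX$, so $M$ is approximately differentiable too.

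Differentiating $Mx=V$ and $Sx=0$ in a tangent direction $u$ gives $(D_uM)x=0$ and $(D_uS)x=-Su$. Therefore
\begin{equation}\label{jet}
\ip{(D_uM)u}x=\ip u{(D_uM)^*x}=-2\ip{Su}u .
\end{equation}

Let $(c,s)$ be $(\cos\rho,\sin\rho)$ or $(\cosh\rho,\sinh\rho)$, and note that $c,s\ne0$. Write $y=cx+se$ with $e\in T_xX$ a unit vector. Fix $y$ and let $x$ rotate about it with unit angular speed. Then $\dot x=u=\pm sJe$ and $\ddot x=cy-x$. Differentiating \eqref{flex} twice along these circles gives, almost everywhere on $E$,
\[
\ip{Mu}y+\ip{W(y)}u=0,\qquad
\ip{(D_uM)u}y+\ip{M(cy-x)}y+\ip{W(y)}{cy-x}=0 .
\]
By \eqref{flex} and $\ip{W(y)}y=0$, the second equation says that $\ip{(D_uM)u}y+c\ip{Sy}y=0$. Using \eqref{jet}, we obtain
\[
c\big(\ip{Se}e-2\ip{SJe}{Je}\big)+s\ip{(D_{Je}M)Je}e=0 .
\]
For almost every $x\in E_0$ this polynomial identity holds for a set of unit vectors $e$ of positive measure, hence for all of them. Its even and odd parts then vanish separately. The even part, used for both $e$ and $Je$, gives $\ip{Se}e=4\ip{Se}e$, so $S=0$. It follows that, almost everywhere, $D_{Je}M$ is antisymmetric and annihilates $x$, so it acts on $T_xX$ as a multiple of $J$. The odd part shows that this multiple is zero.
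\end{proof}

Now let $a_0,a_1,a_2$ be an acute triangle in $X$. On $S^2$ its sides are shorter than $\pi/2$, by the dual law of cosines. Let $Z_j\in\g$ generate the rotations about $a_j$. These three elements form a basis of $\g$.

\begin{corollary}\label{nores}
Let $\xi_0,\xi_1,\xi_2$ be measurable covector fields on $X$. Suppose that, for all $g$ in a measurable set $E\subseteq G$,
\begin{equation}\label{res}
\sum_{j=0}^2\xi_j(ga_j)\cdot gZa_j=0\qquad\text{for every }Z\in\g .
\end{equation}
Then $\xi_0(ga_0)=0$ for almost every $g\in E$.
\end{corollary}

\begin{proof}
Identify covectors with vectors. Let $e_{jk}$ be the unit vector at $ga_j$ pointing to $ga_k$, and choose the orientation so that $e_{02}=e^{\alpha J}e_{01}$, where $\alpha$ is the angle at $a_0$. The vector $gZ_2a_0$ is a fixed nonzero multiple of $Je_{02}$, and $gZ_2a_1$ is a fixed multiple of a fixed rotation of $e_{10}$. Thus \eqref{res} with $Z=Z_2$ says that $V=e^{-\alpha J}J\xi_0$ is the first member of a flex on the pairs $(ga_0,ga_1)$, $g\in E$. In the same way, $Z=Z_1$ shows that $e^{\alpha J}J\xi_0=e^{2\alpha J}V$ is the first member of a flex on the pairs $(ga_0,ga_2)$. The set $E_0$ is the same for both flexes.

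The conclusion of Proposition \ref{killing} is preserved by linear combinations, and $\sin2\alpha\ne0$. So it holds for both $V$ and $JV$. In particular $JV$ has zero divergence almost everywhere on $E_0$. Write the matrix of $V$ as $M(x)z=\omega(x)\times z$, using the cross product of the quadratic form. At $x$ the field $JV$ agrees to first order with $z\mapsto J(\omega(x)\times z)$. Up to sign this is the gradient on $X$ of $z\mapsto\ip{\omega(x)}z$, whose Laplacian is $\pm2\ip{\omega(x)}z$. Hence $\ip{\omega(x)}x=0$ almost everywhere on $E_0$. Differentiating and using $D\omega=0$, we see that $\omega(x)$ is also orthogonal to $T_xX$. So $\omega=0$, and $\xi_0=0$ almost everywhere on $E_0$.
\end{proof}

\section{Weak Continuity of the Simplex Count}

By telescoping and symmetry, Theorem \ref{weak} amounts to the following statement:
\begin{equation}\label{goal}
|f_j^\nu|\leq1\ \text{ and }\ f_0^\nu\to0\text{ weak-}*\quad\Longrightarrow\quad\Lambda(f_0^\nu,\dots,f_n^\nu)\to0 .
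\end{equation}
We will use two lemmas. The first is standard.

\begin{lemma}\label{two}
Let $X$ be $\Hy^n$ or $S^2$, let $a,b\in X$ be distinct and not antipodal, and let $\chi\in C_c(G)$. The form $(f,h)\mapsto\int\chi(g)f(ga)h(gb)\,dg$ is compact on $L^2\times L^2$. If $\dim X=2$, it is bounded on $L^{8/5}\times L^{8/5}$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is smooth. The associated operator integrates over geodesic spheres of radius $d(a,b)$ against a smooth, compactly supported density. This family has nonvanishing rotational curvature, so the operator and its adjoint map $L^2$ into the Sobolev space $H^{1/2}$ \cite[Chapter XI, \S3]{Stein}. Compactness follows. In two dimensions $H^{1/2}\subseteq L^4$, so the form is bounded on $L^2\times L^{4/3}$ and on $L^{4/3}\times L^2$, and we interpolate.
\end{proof}

\subsection*{Averages of box norms}
Fix $\alpha\in(0,\pi/2)$. For a bounded, compactly supported function $\phi$ on $\R^2=\mathbb C$, let $\|\phi\|_\theta$ be the Schatten $4$-norm of the operator on $L^2(\R)$ with kernel $\phi(se^{i\theta}+s'e^{i(\theta+\alpha)})$. It dominates the operator norm.

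\begin{lemma}\label{box}
If the functions $\phi_\nu$ are uniformly bounded and supported in a fixed ball, and $\|\widehat{\phi_\nu}\|_\infty\to0$, then $\int_0^{2\pi}\|\phi_\nu\|_\theta^4\,d\theta\to0$.
\end{lemma}

\begin{proof}
Let $R_\theta$ be the real-linear involution that fixes $e^{i\theta}$ and negates $e^{i(\theta+\alpha)}$. Explicitly,
\[
R_\theta z=pz+(1-p)e^{2i\theta}\bar z,\qquad p=i\cot\alpha\neq0 .
\]
The quantity $\|\phi\|_\theta^4$ is an integral over parallelograms with vertices $m\pm z$ and $m\pm R_\theta z$. With $h_m(z)=\phi(m+z)\phi(m-z)$ and $Th(z)=\int_0^{2\pi} h(R_\theta z)\,d\theta$, we get
\[
\int_0^{2\pi}\|\phi\|_\theta^4\,d\theta=c_\alpha\int(h_m,Th_m)_{L^2}\,dm .
\]
For each fixed $\zeta$, Plancherel's theorem in $m$ gives $\int|\widehat{h_m}(\zeta)|^2\,dm\lesssim\|\widehat\phi\|_4^4\leq\|\widehat\phi\|_\infty^2\|\phi\|_2^2$. So every subsequence has a further subsequence along which $h_m^\nu\to0$ weak-$*$ for almost every $m$. The operator $T$ is self-adjoint. By bounded convergence it suffices to show that $T^2h^\nu(z)\to0$ for $z\neq0$ whenever $h^\nu\to0$ weak-$*$.

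This holds if the analytic map $(\theta,\theta')\mapsto R_{\theta'}R_\theta z$ has Jacobian not identically zero, since it then pushes Lebesgue measure to an absolutely continuous measure. Let $C_w$ be the circle with center $pw$ and radius $|1-p||w|$. The image of the map is the union of the circles $C_w$ for $w\in C_z$. These have distinct centers, so there is an open set of points lying inside one of them and outside another. By continuity each such point lies on some $C_w$. Thus the image has interior, and Sard's theorem completes the proof.
\end{proof}

\subsection*{A single frequency scale}
Let $X$ be $S^2$ or $\Hy^2$. In proving \eqref{goal} we may assume that $\chi$ is smooth and has small support, so that all the points $ga_j$ with $g\in\operatorname{supp}\chi$ lie in a compact part of one conformal chart. We regard $\Lambda$ as a form on bounded functions on $\R^2$.

\begin{proposition}\label{dyadic}
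There is a decreasing function $\kappa(\lambda)\to0$ such that $|\Lambda(f_0,f_1,f_2)|\leq\kappa(\lambda)$ whenever $|f_j|\leq1$ and $|\nabla f_j|\leq\lambda$ for all $j$, and one of the $f_j$ equals $\lambda^{-1}\operatorname{div}Y$ with $|Y|\leq1$.
\end{proposition}

\begin{proof}
Suppose that $|\Lambda(f_0,f_1,f_2)|\geq\eta>0$ along a sequence $\lambda\to\infty$, with $f_0=\lambda^{-1}\operatorname{div}Y$. Put $r=\lambda^{-3/4}$.

\emph{Step 1: Linearization.} Replace $g$ by $g\exp(r\sum s_kZ_k)$ and average over $s\in[0,1]^3$. In the chart, $ga_j$ is replaced by $ga_j+r\ell_{j,g}(s)+O(r^2)$, where $\ell_{j,g}(s)=\sum_k s_k\,gZ_ka_j$ does not involve $s_j$. Choose a smooth $\psi$ with $0\le\psi\le1$, supported in the interior of a square $Q$ and equal to $1$ on all the sets $\ell_{j,g}([0,1]^3)$ for $g\in\operatorname{supp}\chi$. Set $\phi_{j,x}(u)=\psi(u)f_j(x+ru)$. Since $\lambda r^2\to0$,
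\[
\Lambda=\int\chi(g)L_g(\phi_{0,ga_0},\phi_{1,ga_1},\phi_{2,ga_2})\,dg+o(1),\qquad
L_g(\phi_0,\phi_1,\phi_2)=\int_{[0,1]^3}\prod_j\phi_j(\ell_{j,g}(s))\,ds .
\]
The lines spanned by $gZ_1a_0$ and $gZ_2a_0$ meet at the angle $\alpha$ of the triangle at $a_0$. If $|\phi_1|,|\phi_2|\leq1$, then fixing $s_0$ shows that
\begin{equation}\label{Lbox}
|L_g(\phi_0,\phi_1,\phi_2)|\lesssim\|\phi_0\|_{\theta(g)} .
\end{equation}
As $g$ runs over a coset of the stabilizer of $a_0$, the angle $\theta(g)$ is uniformly distributed. The same statements hold at the other two vertices.

\emph{Step 2: Local frequencies.} Expand $\phi=\phi_{j,x}$ in a Fourier series on $Q$, with characters $e_k$ and coefficients $c_{j,x}(k)$. Fix an integer $N$. At most $N^2$ frequencies have $|c_{j,x}(k)|\geq1/N$. Let $\gamma$ be the law of a linear combination of these frequencies with independent coefficients uniform in $\{1,\dots,N\}$, and form the Bochner--Fej\'er kernel $\beta=|\sum_k\sqrt{\gamma(k)}\,e_k|^2$. It is nonnegative, has mean $1$, and has $O_N(1)$ frequencies. Moreover $0\le\widehat\beta\le1$, and $\widehat\beta\geq1-1/N$ at the chosen frequencies. So $\phi^\sharp=\phi*\beta$ is bounded by $1$, and all coefficients of $\phi-\phi^\sharp$ are at most $1/N$ in modulus. The Fourier transform of $\psi(\phi-\phi^\sharp)$ is then $O(1/N)$.

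By \eqref{Lbox} and Lemma \ref{box}, we can fix $N$, independently of $\lambda$, so that replacing the three functions $\phi_{j,x}$ in turn by $\phi_{j,x}^\sharp$ changes the integral by at most $\eta/2$. Expand the resulting trigonometric polynomials and label their frequencies measurably in $x$. The Fourier transform of $\mathbf 1_{[0,1]^3}$ vanishes at infinity. By pigeonholing we obtain $\eta'>0$ independent of $\lambda$, measurable functions $k_j(x)$, and sets $E_\lambda\subseteq\operatorname{supp}\chi$ of measure at least $\eta'$ on which
\[
|c_{j,ga_j}(k_j(ga_j))|\geq\eta'\quad(j=0,1,2),\qquad\Big|\sum_j\ell_{j,g}^{\,T}k_j(ga_j)\Big|\leq1/\eta' .
\]
Integration by parts gives $|c_{j,x}(k)|\lesssim\lambda r/|k|$. The hypothesis on $f_0$ gives $|c_{0,x}(k)|\lesssim(1+|k|)/(\lambda r)$. Put $\xi_j^\lambda(x)=k_j(x)/(\lambda r)$ where $|c_{j,x}(k_j(x))|\geq\eta'$, and $\xi_j^\lambda(x)=0$ elsewhere. These fields are uniformly bounded. Since $\lambda r\to\infty$, on $E_\lambda$ they satisfy \eqref{res} up to an error $o(|Z|)$, and $|\xi_0^\lambda(ga_0)|\geq c>0$.

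\emph{Step 3: Passing to the limit.} Along a subsequence, the fields $\xi_j^\lambda$ generate Young measures $\mu_{j,x}$. This means that $b(\xi_j^\lambda(x))\to\int b\,d\mu_{j,x}$ weak-$*$ for each continuous $b$. We may also assume that the image of $\mathbf 1_{E_\lambda}dg$ under
\[
g\mapsto\big(g,\xi_0^\lambda(ga_0),\xi_1^\lambda(ga_1),\xi_2^\lambda(ga_2)\big)
\]
converges to a measure $\mathfrak m$. It has mass at least $\eta'$, and it is supported where \eqref{res} holds and $|\xi_0|\geq c$. By the compactness in Lemma \ref{two}, for $j\neq k$ the $(g,\xi_j,\xi_k)$-marginal of $\mathfrak m$ is at most $dg\,d\mu_{j,ga_j}\,d\mu_{k,ga_k}$.

Given $g$ and $\xi_k$, equation \eqref{res} with $Z=Z_l$, where $l$ is the third index, confines $\xi_j$ to a line orthogonal to $gZ_la_j$. The nonatomic part of $\mu_{j,x}$ charges at most countably many lines, while the direction of $gZ_la_j$ is uniformly distributed once $ga_j=x$ is fixed. So for $\mathfrak m$-almost every point, $\xi_j$ is an atom of $\mu_{j,ga_j}$ for each $j$. The atoms can be listed by countably many measurable functions of $x$. Some triple of these functions therefore satisfies \eqref{res}, with $\xi_0\neq0$, on a set of $g$ of positive measure. This contradicts Corollary \ref{nores}.
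\end{proof}

\subsection*{Summing the scales}
We now prove \eqref{goal} for $\dim X=2$. We may assume that the $f_j$ are supported in a fixed ball. Let $S_\lambda$ be a smooth Fourier cutoff equal to $1$ on $|\xi|\leq\lambda$ and supported in $|\xi|\leq2\lambda$. Let $P_\lambda=S_\lambda-S_{\lambda/2}$, and let $\widetilde P_\lambda$ be a slightly wider annular cutoff.

Suppose that $h'$ is bounded by $1$ and has spectrum in $|\xi|\le 2\lambda$. The form $(f,h)\mapsto\Lambda(\widetilde P_\lambda f,S_{2\lambda}h,h')$ has norm $O(\kappa(\lambda))$ on $L^\infty\times L^\infty$ by Proposition \ref{dyadic}. It has norm $O(1)$ on $L^{8/5}\times L^{8/5}$ by Lemma \ref{two}. By interpolation, if $h$ also has spectrum in $|\xi|\le 2\lambda$, then
\begin{equation}\label{L2}
|\Lambda(P_\lambda f,h,h')|\lesssim\kappa(\lambda)^{1/5}\|P_\lambda f\|_2\|h\|_2 .
\end{equation}
The same holds with the entries in any order.

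Write $\Lambda_\lambda=\Lambda(S_\lambda f_0,S_\lambda f_1,S_\lambda f_2)$. The difference $\Lambda_\lambda-\Lambda_{\lambda/2}$ is a sum of three terms. In each, one entry is $P_\lambda f_j$ and the other two have the form $S_\lambda f_k$ or $S_{\lambda/2}f_k$. Split the latter as $S_{\lambda/K}f_k+Q_\lambda f_k$, where $K$ is a large constant. The term containing both low-frequency parts is $O(\lambda^{-1})$ by nonstationary phase, because $g\mapsto ga_j$ is a submersion. By \eqref{L2}, each other term is $O(\kappa(\lambda)^{1/5}\|P_\lambda f_j\|_2\|Q_\lambda f_k\|_2)$ for some $k$. Summing over dyadic $\lambda>\lambda_0$ with the Cauchy--Schwarz inequality and Plancherel's theorem gives
\[
|\Lambda(f_0,f_1,f_2)-\Lambda_{\lambda_0}|\lesssim\kappa(\lambda_0)^{1/5}+\lambda_0^{-1}.
\]
For fixed $\lambda_0$, the functions $S_{\lambda_0}f_0^\nu$ tend to zero pointwise and boundedly. This proves \eqref{goal}.

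\subsection*{Higher dimensions}
Let $n\geq3$. The orthogonal complement of $a_3,\dots,a_n$ is a Euclidean $3$-space, and the pointwise stabilizer of these vertices is $H\cong SO(3)$. For $j=0,1,2$, the $H$-orbit of $a_j$ is a $2$-sphere. We parametrize it equivariantly by $u\mapsto p_j(u)$, $u\in S^2$, with $a_j=p_j(u_j)$. The angles of the spherical triangle $u_0u_1u_2$ are dihedral angles of the simplex, so this triangle is acute. We have
\[
\Lambda=\int_G\prod_{j\geq3}f_j(ga_j)\int_H\chi(gh)\prod_{j\leq2}f_j(gp_j(hu_j))\,dh\,dg .
\]
Let $\chi'\in C_c(G)$ be nonnegative and let $\phi\in C(S^2)$. Expanding the square and applying Lemma \ref{two} to the points $p_0(u),p_0(u')$ shows that
\[
\int\chi'(g)\Big|\int_{S^2}f_0^\nu(gp_0(u))\phi(u)\,du\Big|^2dg\to0 .
\]
So every subsequence has a further subsequence along which $f_0^\nu\circ g\circ p_0\to0$ weak-$*$ on $S^2$ for almost every $g$. For these $g$ the integral over $H$ tends to zero, by the case $X=S^2$. Bounded convergence finishes the proof of Theorem \ref{weak}. \qed

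\section{A Stationary Random Function}\label{sec:corr}

Let $P\subseteq G$ be generated by the horizontal translations and the dilations $d_r(x,y)=(e^rx,e^ry)$. It acts simply transitively on $\Hy^n$. Let $\Omega=\{f\in L^\infty(\Hy^n):0\leq f\leq1\}$ with the weak-$*$ topology. This is a compact metrizable space, and $G$ acts on it continuously by $f\mapsto f\circ g$.

\begin{proposition}\label{corr}
Let $\delta=\ud(A)$. There are a $P$-invariant probability measure $\Pb$ on $\Omega$ and random variables $0\leq\Phi_z\leq1$, $z\in\Hy^n$, with $\Phi_{pz}(f)=\Phi_z(f\circ p)$ for $p\in P$ and $\E\Phi_z=\delta$, which have the following property. If $A$ contains no copy of the acute simplex $a_0,\dots,a_n$, then
\begin{equation}\label{zero}
\int\chi(g)\,\E\prod_j\Phi_{ga_j}\,dg=0\qquad\text{for all }\chi\in C_c(G).
\end{equation}
\end{proposition}

\begin{proof}
Choose centers $o_\nu$ and radii $R_\nu\to\infty$ that realize $\delta$, and choose $h_\nu\in G$ taking $(0,1)$ to $o_\nu$. Let $g=h_\nu kd_{-r}$, where $k$ is uniform in the stabilizer of $(0,1)$ and $r$ is uniform in $[0,R_\nu]$. Let $\Pb$ be a subsequential limit of the laws of $\mathbf 1_A\circ g$.

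The measure $\Pb$ is invariant under dilations because $R_\nu\to\infty$. Given $r$, the law of $g$ is right-invariant under the stabilizer of $(0,e^r)$. Every horizontal translation is a limit, as $r\to\infty$, of elements of these stabilizers. Indeed, it is a product of reflections in two parallel vertical hyperplanes, and each of these is a limit of hemispheres through $(0,e^r)$. So $\Pb$ is $P$-invariant.

Let $\Phi_z(f)$ be the upper limit of the averages of $f$ over the balls $B(z,1/m)$ as $m\to\infty$. This is equivariant, and for each $f$ it equals $f(z)$ for almost every $z$. Given $r$, the point $gz$ is uniform on the sphere about $o_\nu$ of radius $d(z,(0,e^r))$. This radius is $r+O_z(1)$, and its derivative in $r$ tends to $1$. Hence the probability that $gz\in A$ tends to $\delta$. Testing against $L^1$ functions gives $\E\Phi_z=\delta$ for almost every $z$, and then for all $z$ by invariance.

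Finally, if $A$ contains no copy of the simplex, then $\Lambda(f,\dots,f)=0$ for every $f=\mathbf 1_A\circ g$. By Theorem \ref{weak} this remains true on the support of $\Pb$. Fubini's theorem gives \eqref{zero}.
\end{proof}

Let $U_x$, $x\in\R^{n-1}$, be the unitary operators induced by the horizontal translations, and let $\mathcal I$ be their invariant $\sigma$-algebra. Put $F_y=\E(\Phi_{(x,y)}\mid\mathcal I)$. This does not depend on $x$, and $d_r$ carries $F_y$ to $F_{e^ry}$. The action of $P$ on $L^2(\Pb)$ is strongly continuous. So $z\mapsto\Phi_z$ is uniformly continuous in $L^2(\Pb)$ for the hyperbolic metric, and $F_y$ is uniformly continuous as a function of $\log y$.

\section{Averaging over Large Simplices}\label{sec:erg}

We use the notation of Section \ref{sec:desc}. The next proposition holds for arbitrary legs.

\begin{proposition}\label{asym}
For each $\chi\in C_c(G^*)$, as $\min t_j\to\infty$,
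\[
\int\chi(g)\Big(\E\prod_j\Phi_{ga_j}-\E\prod_jF_{\ep_jy_j(g)}\Big)dg\to0 .
\]
\end{proposition}

\begin{proof}
We may work along a sequence on which each ratio $\ep_j/\ep_k$ converges in $[0,\infty]$. For $j\neq k$ define $Z_{jk}\in\g$ by
\[
Z_{jk}v=\ip v{v_j^*}v_k^*-\ip v{v_k^*}v_j^* .
\]
These elements converge, and $Z_{jk}$ moves only the vertices $a_j$ and $a_k$. Let $u_{jk}(g)\in\R^{n-1}$ be the limit of $\frac d{ds}x_j(ge^{sZ_{jk}})|_{s=0}$. It is nonzero, because the limit of $Z_{jk}v_j=v_k^*$ is spacelike and so is not a multiple of $v_j^\infty$. Left multiplication of $g$ by a horizontal rotation rotates $u_{jk}(g)$. By Fubini's theorem, every finite measure $\sigma$ on $\R^{n-1}$ therefore satisfies
\begin{equation}\label{generic}
\sigma\big(u_{jk}(g)^\perp\big)=\sigma(\{0\})\qquad\text{for almost every }g .
\end{equation}
Apply this to a measure of maximal spectral type. For almost every $g$, the flow $s\mapsto U_{su_{jk}(g)}$ then has the same invariant functions as the whole group of translations.

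\emph{Case 1: $\ep_j/\ep_k\to0$ for some $j,k$.} Replace $g$ by $g\exp(\ep_jsZ_{jk})$ and average over $s\in[0,K]$, with $K$ fixed. The weight $\chi$ changes by $o(1)$. By \eqref{coords} the point $ga_k$ moves a distance $O(K\ep_j/\ep_k)$, so the $k$th factor changes by $o(1)$ in $L^2$. The factors other than the $j$th and $k$th do not change. Up to $o(1)$ in $L^2$, the $j$th factor becomes the average of $\Phi$ over the points $(x_j(g)+\ep_jsu_{jk}(g),\ep_jy_j(g))$. By $P$-invariance, the $L^2$ distance from this average to $F_{\ep_jy_j(g)}$ tends to
\[
\Big\|\frac1K\int_0^KU_{su_{jk}(g)}\Phi_{(0,y_j^\infty(g))}\,ds-F_{y_j^\infty(g)}\Big\|_2 .
\]
By the mean ergodic theorem this tends to zero as $K\to\infty$, for almost every $g$. So we may replace the $j$th factor by $F_{\ep_jy_j(g)}$.

For each other index $l$ we now repeat the argument with $\exp(\ep_lsZ_{lj})$. The $j$th factor depends only on a height, whose logarithm changes by $O(K\ep_l)=o(1)$. So the $l$th factor can be replaced as well.

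\emph{Case 2: all the ratios have positive finite limits.} Dilate by $\lambda=1/\ep_0$. The heights then converge. Using a fine partition of unity on $G^*$ and uniform continuity, we may treat them as constants. It remains to show, for fixed random variables $f_j$ bounded by $1$, that
\begin{equation}\label{erg}
\int\chi(g)\,\E\prod_jU_{\lambda x_j(g)}f_j\,dg\ \longrightarrow\ \int\chi(g)\,dg\cdot\E\prod_j\E(f_j\mid\mathcal I).
\end{equation}
By the ergodic decomposition we may assume that the translations act ergodically. Each $f_j$ is the sum of its projection to the Kronecker factor and a function with nonatomic spectral measure, and both parts are bounded.

Suppose first that one function, say $f_0$, has nonatomic spectral measure $\sigma$. Replace $g$ by $g\exp((sZ_{01}+s'Z_{02})/\lambda)$ and average over $s\in[0,K]$ and $s'\in[0,K']$. Up to errors that vanish as $\lambda\to\infty$, the factor with index $0$ is translated by $su+s'u'$, where $u=u_{01}(g)$ and $u'=u_{02}(g)$. The factor with index $1$ depends only on $s$, the factor with index $2$ depends only on $s'$, and the others are constant. Two applications of the Cauchy--Schwarz inequality bound the upper limit of the left side of \eqref{erg}, in modulus, by a constant times
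\[
\int|\chi(g)|\bigg(\frac1{K^2}\int_0^K\!\!\int_0^K\Big\|\frac1{K'}\int_0^{K'}U_{s'u'}\big(U_{s_1u}f_0\cdot\overline{U_{s_2u}f_0}\big)\,ds'\Big\|_2^2\,ds_1\,ds_2\bigg)^{1/4}dg .
\]
For almost every $g$ the flow in direction $u'$ is ergodic, so the norm tends to $|\widehat\sigma((s_1-s_2)u)|$ as $K'\to\infty$. As $K\to\infty$, the expression in large parentheses then tends to
\[
(\sigma\times\sigma)\{(\zeta,\zeta'):(\zeta-\zeta')\cdot u=0\}.
\]
This is zero for almost every $g$ by \eqref{generic}. So both sides of \eqref{erg} vanish in the limit.

By approximation, one function at a time, we are reduced to the case in which each $f_j$ is an eigenfunction, with frequency $\zeta_j$. If all $\zeta_j$ are zero, then the $f_j$ are constant and \eqref{erg} is clear. Otherwise we must show that
\[
\int\chi(g)\exp\Big(i\lambda\sum_j\zeta_j\cdot x_j(g)\Big)dg\to0 .
\]
The limiting phase $\sum\zeta_j\cdot x_j^\infty$ is a quotient of analytic functions on the connected group $G$. It is unbounded: if $\zeta_j\neq0$, we can send $x_j^\infty(g)$ to infinity in the direction $\zeta_j$ while the other $x_k^\infty(g)$ stay bounded. So its critical set is a relatively closed null subset of $G^*$. Integration by parts away from this set completes the proof.
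\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Let $t_1=\dots=t_n$ and $c=\ep_0/\ep_1$. Choose a unit vector $w$ orthogonal to $v_0^\infty$ and $v_1^\infty$. The vectors
\[
q_r=v_0^\infty+\sqrt{2e^{-r}}\,w+e^{-r}v_1^\infty
\]
are future null vectors, so there is a continuous path $g_r$ in $G$ with $g_r^{-1}q=q_r$. For large $r$ it lies in $G^*$. We have $y_0^\infty(g_r)=e^r$, and $y_j^\infty(g_r)\to1$ as $r\to\infty$ for $j\geq1$.

Let $F^*$ be the conditional expectation of $F_1$ on the dilation-invariant $\sigma$-algebra. The norm
\[
\Big\|\frac1R\int_R^{2R}F_{ce^r}\,dr-F^*\Big\|_2
\]
does not depend on $c$, and it tends to zero as $R\to\infty$. Hence, uniformly in $c>0$,
\[
\frac1R\int_R^{2R}\E\Big[F_{cy_0^\infty(g_r)}\prod_{j\geq1}F_{y_j^\infty(g_r)}\Big]dr\ \longrightarrow\ \E\big[F_1^nF^*\big]\geq\E\big[(F^*)^{n+1}\big]\geq\delta^{n+1},
\]
where both inequalities follow from Jensen's inequality. Fix a large $R$. Convolve the uniform measure on the path $\{g_r:R\le r\le 2R\}$ with a narrow approximate identity to obtain $\chi\in C_c(G^*)$. By dilation invariance and uniform continuity,
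\[
\int\chi(g)\,\E\prod_jF_{\ep_jy_j(g)}\,dg\geq\tfrac12\delta^{n+1}
\]
whenever $t_0$ and $t_1$ are both large, regardless of the value of $c$. By Proposition \ref{asym}, the integral in \eqref{zero} is positive for all large $t_0$ and $t_1$. These simplices are acute, so $A$ contains a copy of each of them by Proposition \ref{corr}. \qed

\section{Examples}\label{sec:ex}

\subsection*{Proof of Theorem \ref{neg}}
For a large integer $L$, partition the upper half-space into the sets
\[
A_i=\{(x,y):\log y\in[i,i+1)+L\Z\},\qquad 0\leq i<L .
\]
Along every geodesic ray that does not end at $\infty$, the derivative of $\log y$ tends to $-1$. So $\ud(A_i)\geq1/L$.

Suppose that $t$ is large and that $A_i$ contains a copy $a_0,\dots,a_n$ of $\Delta(t\tau_0,\dots,t\tau_n)$. Apply \eqref{gram} with $b=q$, so that $\ip bb=0$ and $p_j=\ep_j/y(a_j)>0$. If two of the $p_j$ were at most $c\max_kp_k$, we would have $\sum p_j\leq(\sqrt{n-1}+2c)|p|$. This contradicts \eqref{gram} when $c=c(n)$ is small. So $n$ of the numbers
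\[
\log p_j=\log\sqrt2-t\tau_j-\log y(a_j)
\]
lie in an interval of length $C=\log(1/c)$. Two of the corresponding $\tau_j$ are distinct. Hence $t(\tau_j-\tau_k)$ is within $C+1$ of $L\Z$ for some pair with $\tau_j\neq\tau_k$. The set of $t>0$ with this property has upper density at most $(n+1)^2(C+1)/L$, which is less than $1$ for large $L$. \qed

\subsection*{The average over radii is needed}
Fix $o\in\Hy^n$, a small $c>0$, and a sequence $r_k$ with $r_{k+1}/r_k\to\infty$. Let $A$ be the union of the shells $r_k\leq d(o,\cdot)\leq r_k+c$. It fills a fixed proportion of each ball $B(o,r_k+c)$. For large $k$, a regular $n$-simplex in $A$ with side $\sqrt{r_kr_{k+1}}$ would have all its vertices in one shell, of index greater than $k$. Apply \eqref{gram} with $b=o$. The numbers $p_j$ are very large and have ratios at most $e^c$, so the right side of \eqref{gram} is at most $-|p|^2/(2n)$. The left side is $-1$, so there is no such simplex.

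\appendix

\section{Proof of Lemma \ref{diff}}\label{app}

By exhaustion, it suffices to show that whenever $E$ has positive measure, $V$ is approximately differentiable on some subset of $E_0$ of positive measure. We may assume that $E$ is compact, that $V(x)$ and $W(y)$ are bounded on $E$, and that the first coordinates of its points lie in one chart. We work in this chart.

Call $z$ a \emph{partner} of $x$ if $(x,y)$ and $(z,y)$ both lie in $E$ for some $y$. Let $h=\ip\cdot y$, whose gradient is bounded below on the circle of radius $\rho$ about $y$. Subtracting the two instances of \eqref{flex} gives $(V(x)-V(z))\cdot\nabla h(x)=O(|x-z|)$. Since $h(x)=h(z)$, we also have $(x-z)\cdot\nabla h(x)=O(|x-z|^2)$. Hence
\begin{equation}\label{partner}
|\det(V(x)-V(z),x-z)|\leq C|x-z|^2
\end{equation}
for partners. We will extend \eqref{partner} to all pairs in a set of positive measure. The argument is a version of the infinitesimal rigidity of complete bipartite frameworks \cite{BR}.

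Parametrize the oriented circles of radius $\rho$ through $x$ by their direction $\theta$ at $x$. Let $\Theta_x$ be the set of $\theta$ for which the center $y$ satisfies $(x,y)\in E$. By the Lebesgue density theorem on circles and Fubini's theorem, for almost every $x$ and almost every $\theta\in\Theta_x$, the partners of $x$ have density one at $x$ along the circle with direction $\theta$. Under magnification at $x$, these circles converge smoothly to the rays of polar coordinates. For an arc $I$ of directions, let $\Sigma_I$ be the corresponding sector of radius $1$. It follows that, for almost every $x$, the lower limit as $t\to0$ of the proportion of $x+t\Sigma_I$ filled by partners of $x$ is at least $|\Theta_x\cap I|/|I|$.

For $x\in E_0$ this ratio exceeds $0.95$ for some arc with rational endpoints. So there are an arc $I$, a number $t_*>0$, and a set $B'\subseteq E_0$ of positive measure such that, for $x\in B'$ and $t<t_*$, the partners of $x$ fill at least $0.9$ of $x+t\Sigma_I$. Choose $K>1$ so large that any three translates of $K\Sigma_I$ by vectors of length at most $1$ have $0.99$ of their area in common. Then choose $B\subseteq B'$ of positive measure and diameter less than $t_*/K$, such that $B'$ fills at least half of every disc centered in $B$ with radius at most $\operatorname{diam}B$.

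Let $x_1,x_2\in B$ and $d=|x_1-x_2|$. There is $x_3\in B'$ within distance $d$ of $x_1$ and at distance at least $d/10$ from the line $x_1x_2$. The common partners of $x_1,x_2,x_3$ fill at least half of $x_1+Kd\,\Sigma_I$. Let $b_j(z)$ be the barycentric coordinates of $z$ with respect to $x_1,x_2,x_3$. They are bounded on the disc $D=\{|z-x_1|\le Kd\}$. Since $\sum b_j(z)(z-x_j)=0$, the quadratic polynomial
\[
\Pi(z)=\sum_{j=1}^3b_j(z)\det(V(x_j),z-x_j)
\]
equals $\sum b_j(z)\det(V(x_j)-V(z),z-x_j)$. By \eqref{partner}, it is $O(d^2)$ at all common partners in $D$. A quadratic polynomial that is $O(d^2)$ on a fixed proportion of a disc is $O(d^2)$ on the whole disc. At the midpoint of $x_1$ and $x_2$ we have
\[
\Pi=\tfrac14\det(V(x_1)-V(x_2),x_2-x_1).
\]
Thus \eqref{partner} holds for all pairs in $B$, with a larger constant $C$.

This says that $x\mapsto iV(x)+Cx$ is a monotone map on $B\subseteq\mathbb C$. Extend it to a maximal monotone operator. By Mignot's theorem, such an operator is single-valued and differentiable at almost every point of its domain; see \cite[Theorem 3.2]{AA}. By \cite[3.1.16]{Federer}, it therefore agrees with $C^1$ maps on subsets of $B$ whose complements in $B$ have arbitrarily small measure. So $V$ is approximately differentiable on $B$. \qed

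\end{document}
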